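\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{S_{\mathrm{one}}}
\newcommand{\Sper}{S_{\mathrm{per}}}

\begin{document}
\title{Secure cooperative repair: The secrecy capacity of MDS codes with optimal repair bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An eavesdropper in a storage system may read stored data and may also listen to nodes under repair. A \emph{one-time} eavesdropper hears one repair per tap, while a \emph{persistent} one hears every repair of the tapped nodes. For MDS codes that repair $h$ nodes cooperatively with optimal bandwidth, the largest file that can be hidden from either eavesdropper was known only in special cases.

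We first prove an upper bound, valid for nonlinear codes and any number of communication rounds. Let the code have dimension $k$ and use $d$ helper nodes, and let the eavesdropper read $e_1$ nodes and tap $e_2=qh+p$ nodes, where $0\le p<h$ and $e_1+e_2<k$. Then the secret occupies at most
\[
(k-e_1-e_2)\Big(\frac{d-k}{d+h-k}\Big)^{q}\Big(1-\frac{p}{d+h-k}\Big)
\]
node sizes.

We then give codes that meet this bound. Against a one-time eavesdropper it is attained for all parameters, which determines the secrecy capacity. Against a persistent eavesdropper it is attained whenever $e_2\le h$ or $h$ divides $e_2$; in the latter case the failed nodes use more than two rounds if $h\ge3$. In the remaining cases we determine the capacity up to a factor that is bounded independently of $e_2$ and is at most $2/\sqrt3$ for $h=2$.
\end{abstract}

\section{Introduction}
\subsection{One-time and persistent eavesdroppers}
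Regenerating codes \cite{Dimakis10} reduce the amount of data that a storage system moves in order to rebuild a failed node. If $h$ nodes fail together, their replacements can save more by exchanging data after each has contacted $d$ surviving nodes \cite{Kermarrec11,Shum13}. MDS codes that minimize the bandwidth of this process are called minimum storage cooperative regenerating (MSCR) codes.

Ye and Barg \cite{YB19} constructed MSCR codes for all parameters, using two ideas. First, a sum of Reed--Solomon (RS) codewords that differ in the evaluation point of one node extends to a codeword of a longer RS code. This node therefore recovers several of its symbols from one symbol per helper. Second, a small code designed for one set of failed nodes can be given its own digit of the row index, where it does not disturb the codes designed for other sets.

We apply these ideas to a question that \cite{YB19} does not treat, that of secrecy. A node under repair downloads more than it stores, so an eavesdropper who listens to it also learns something about the helpers \cite{Pawar11,Shah11}. The \emph{secrecy capacity} is the size of the largest file that can nevertheless be kept secret. In cooperative repair the download of a node may depend on which other nodes failed with it. It thus matters whether the eavesdropper hears one repair of a node or all of them, and both variants have been studied \cite{KRV14,HPX16}.

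\subsection{Formal statement of the problems}
Let $F$ be a finite field and $[n]=\{1,\dots,n\}$. An $(n,k,l)$ MDS code is a set $\cC\subseteq(F^l)^n$ of size $|F|^{kl}$ whose codewords $C=(C_1,\dots,C_n)$ are determined by any $k$ coordinates, or \emph{nodes}. Linearity is not assumed. We take $C$ uniform on $\cC$ and measure entropy in symbols of $F$, so any $k$ nodes are independent and have entropy $l$ each. We write $C_\cJ=(C_j)_{j\in\cJ}$, and similarly for other families.

Fix $h\ge1$ and $d\ge k$ with $d+h\le n$, and put
\[
r:=n-k,\qquad s:=d+1-k,\qquad \sigma:=d+h-k,\qquad \beta:=l/\sigma .
\]
A \emph{repair event} is a pair of disjoint sets $\cF,\cR\subset[n]$ of $h$ failed nodes and $d$ helper nodes.

\begin{definition}[MSCR code]\label{def:mscr}
An MSCR code is an $(n,k,l)$ MDS code together with a scheme of the following kind for every repair event. In the first round, each $j\in\cR$ sends a vector $f_{ij}(C_j)\in F^\beta$ to each $i\in\cF$. In one or more further rounds, the failed nodes send each other functions of what they have received so far, a total of $\beta$ symbols for each ordered pair. Finally, each $i\in\cF$ computes $C_i$ from the collection $D_i$ of all the messages it has received. All the maps may depend on $(\cF,\cR)$.
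\end{definition}

The total traffic $h(d+h-1)\beta$ equals the cut-set bound, which holds for any number of rounds \cite{Shum13,YB19}. Most of the literature uses two rounds, and we will say which of our codes need more.

\begin{definition}[Eavesdroppers]
Let $e_1,e_2\ge0$ and $e:=e_1+e_2\le k-1$. Both kinds of eavesdropper read the contents of at most $e_1$ nodes. A \emph{one-time} eavesdropper also chooses at most $e_2$ pairs, each consisting of a repair event and a node $i\in\cF$, and obtains $D_i$ for each pair. A \emph{persistent} eavesdropper chooses at most $e_2$ nodes and obtains their downloads $D_i$ in every event in which they fail. The data obtained is called the \emph{view} and is denoted by $Y$.
\end{definition}

\begin{definition}[Secrecy capacity]
A \emph{secret} is a function $U$ of $C$ that is independent of the view for every choice of the eavesdropper. The secrecy capacity is the supremum of $H(U)/l$ over all fields, MSCR codes with parameters $n,k,d,h$, and secrets. We denote it by $\Sone$ or $\Sper$, according to the kind of eavesdropper.
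\end{definition}

This is the usual convention, in which the encoded message consists of the secret and uniformly random keys. Every one-time view is part of a persistent view, so $\Sper\le\Sone$. Write $e_2=qh+p$ with $0\le p<h$, and, with $0^0=1$, let
\begin{equation}\label{eq:G}
G:=\Big(1-\frac h\sigma\Big)^{q}\Big(1-\frac p\sigma\Big).
\end{equation}

\begin{theorem}[Upper bound]\label{thm:ub}
For every MSCR code there is a one-time eavesdropper with $H(C|Y)\le(k-e)Gl$. Consequently, $\Sper\le\Sone\le(k-e)G$.
\end{theorem}

Informally, the bound arises as follows. An eavesdropper who taps all $h$ nodes of one event learns a fraction $h/\sigma$ of every helper. Conditioned on this information, the remaining nodes again form an MDS code, with smaller nodes. The next repair has to work for this code too, so it reveals at least the same fraction of what is left. We show that this loss need not be exceeded.

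\begin{theorem}[One-time eavesdropper]\label{thm:one}
For all $n,k,d,h,e_1,e_2$ as above, $\Sone=(k-e)G$. This value is attained by linear codes with two rounds of communication.
\end{theorem}

\begin{theorem}[Persistent eavesdropper]\label{thm:per}
If $e_2\le h$, or $h$ divides $e_2$, or $d=k$, then $\Sper=(k-e)G$, and this value is attained by linear codes. For all parameters,
\begin{equation}\label{eq:sand}
(k-e)\Big(1-\frac h\sigma\Big)^{e_2/h}\le\Sper\le(k-e)G .
\end{equation}
Two rounds suffice for these statements if $e_2\le h$, or $h\le2$, or $d=k$.
\end{theorem}

For $d>k$ the two sides of \eqref{eq:sand} differ by the factor $(1-p/\sigma)(1-h/\sigma)^{-p/h}$, which does not depend on $q$. For $h=2$ it is at most $s/\sqrt{s^2-1}\le2/\sqrt3$. We do not close this gap.

Let us compare these statements with earlier work. For $h=1$ we have $G=(1-1/s)^{e_2}$. This value was obtained as an upper bound for linear codes by Goparaju et al.\ \cite{Goparaju13}. It was shown to be achievable by Rawat \cite{Rawat16} and by Rameshwar and Kashyap \cite{RK19}, who used the codes of \cite{YB17}. Our subject is the case $h\ge2$.

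Koyluoglu, Rawat and Vishwanath \cite{KRV14} initiated the study of secure cooperative repair. At the minimum storage point they proved an upper bound and matched it in special cases with $k=h=2$ or $d=k$, counting one repair per tapped node. Huang, Parampalli and Xian \cite{HPX16} observed that hearing all the repairs of a node can destroy the secrecy of those codes. They called a code \emph{stable} if $f_{ij}$ does not depend on the event, and constructed stable codes for $d=k$. They also evaluated the secrecy of stable codes in certain ranges, obtaining $(k-e)(l-e_2\beta)$ for small $e_2$. They asked for further stable codes and for the capacity in other cases, and the secrecy capacity of MSCR codes is also posed as an open problem in \cite{Rawat16}.

Our contributions are the following.
\begin{enumerate}
\item We prove Theorem~\ref{thm:ub} without assuming stability or linearity, and show that the codes of \cite{YB19} meet it against every one-time eavesdropper.
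\item We construct stable MSCR codes for all parameters. They are optimal against a persistent eavesdropper with $e_2\le h$.
\item We construct a new family of MSCR codes that is optimal against a persistent eavesdropper for all multiples $e_2$ of $h$ simultaneously. For these $e_2$, hearing all the repairs of the tapped nodes is thus worth no more than hearing one well-chosen repair of each.
\end{enumerate}

\subsection{Organization of this paper}
Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub}. Section~\ref{sec:tech} recalls the basic lemma of \cite{YB19} and derives an estimate of the leakage from it. The constructions follow in order of increasing difficulty and are summarized in Table~\ref{tab}. Theorem~\ref{thm:one} follows from Sections~\ref{sec:stable} and~\ref{sec:one}, and Theorem~\ref{thm:per} from Sections~\ref{sec:stable} and~\ref{sec:per}.

\begin{table}[ht]
\centering
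\begin{tabular}{|l||l|l|l|l|}
\hline
& Eavesdropper & Optimal for & Node size $l$ & Rounds\\ \hline
Sec.~\ref{sec:stable} & both kinds & $e_2\le h$ & $\sigma s^n$ & 2\\
Sec.~\ref{sec:one} ($d>k$) & one-time & all $e_2$ & $(\sigma(s-1)^{h-1})^{\binom nh}$ & 2\\
Sec.~\ref{sec:per} ($d>k$) & both kinds & $h\mid e_2$ & not optimized & 2 if $h\le2$, more otherwise\\ \hline
\end{tabular}
\caption{The codes used in this paper.}\label{tab}
\end{table}

\subsection{Future directions}
\begin{enumerate}
\item The exact value of $\Sper$ remains open when $d>k$, $e_2>h$ and $h\nmid e_2$. The smallest case is $h=2$, $e_2=3$.
\item For $h\ge3$ we do not know whether the secrecy achieved in Section~\ref{sec:per} is possible with two rounds.
\item Our nodes and fields are large. How large must they be for a code that attains the capacity?
\end{enumerate}

\section{Proof of Theorem~\ref{thm:ub}}\label{sec:ub}
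A secret satisfies $H(U)=H(U|Y)\le H(C|Y)$, so only the first assertion needs proof. We use only the nodes in $[d+h]$, so an event is specified by $\cF$, with $\cR=[d+h]\setminus\cF$. The first lemma exploits equality in the cut-set bound. Related identities appear in \cite{HPX15,HPX16}.

\begin{lemma}\label{lem:rigid}
Let $\cE\subseteq\cF$ have size $m$, where $1\le m\le k$, and put $X_j=(f_{ij}(C_j))_{i\in\cE}$ for $j\in\cR$. Then $H(X_j)=m\beta$ for every $j\in\cR$. Moreover, for every $\cJ\subset\cR$ of size $k-m$, the downloads $D_\cE$ are a function of $(C_\cE,X_\cJ)$.
\end{lemma}
\begin{IEEEproof}
Let $Z$ consist of all the messages sent to $\cE$ by the nodes of $(\cR\setminus\cJ)\cup(\cF\setminus\cE)$. There are $(d-k+m)+(h-m)=\sigma$ such nodes, so $Z$ has $m\sigma\beta=ml$ symbols. By induction on the rounds, $(Z,X_\cJ)$ determines the messages exchanged inside $\cE$, and hence $D_\cE$ and $C_\cE$. Since $C_\cE$ is independent of $C_\cJ$,
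\[
ml=H(C_\cE|X_\cJ)\le H(Z|X_\cJ)\le ml .
\]
Therefore $H(Z|C_\cE,X_\cJ)=H(Z|X_\cJ)-H(C_\cE|X_\cJ)=0$, which proves the second claim. It also follows that $Z$ is uniform, so $H(X_j)=m\beta$ for $j\in\cR\setminus\cJ$. As $d>k-m$, every helper lies outside some $\cJ$.
\end{IEEEproof}

A \emph{history} is a sequence of pairs $(\cE_t,\cF_t)$, $1\le t\le u$, with $u\ge0$ and the following properties:
\begin{itemize}
\item the $\cF_t$ are pairwise disjoint $h$-subsets of $[d+h]$;
\item $\emptyset\ne\cE_t\subseteq\cF_t$, with $\cE_t=\cF_t$ for $t<u$;
\item the set $\cN:=\bigcup_t\cE_t$ has at most $k-1$ elements.
\end{itemize}
Its view $Y$ consists of the downloads of $\cE_t$ in the event $\cF_t$, for all $t$. Put
\[
\cG:=\cF_u\setminus\cE_u,\qquad \cP:=[d+h]\setminus(\cN\cup\cG),\qquad k':=k-|\cN|,
\]
with $\cG=\emptyset$ if $u=0$. Since $|\cG|<h$, we have $|\cP|>k'$. Every $j\in\cP$ is a helper in all the events of the history. From now on $X_j$ denotes all the messages of $j$ contained in $Y$.

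\begin{lemma}\label{lem:res}
For every history there is a number $g$, called its \emph{residue}, such that $H(C_j|X_j)=g$ for all $j\in\cP$, and
\begin{equation}\label{eq:res}
H(C|Y,C_\cJ)=(k'-|\cJ|)g\qquad\text{for all }\cJ\subset\cP,\ |\cJ|\le k' .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\cJ'\subset\cP$ have size $k'$. The view determines $(C_\cN,X_{\cJ'})$. Conversely, for each $t$ the set $(\cN\setminus\cE_t)\cup\cJ'$ consists of $k-|\cE_t|$ helpers of the event $\cF_t$, and their messages to $\cE_t$ are functions of $(C_\cN,X_{\cJ'})$. By Lemma~\ref{lem:rigid}, this pair determines $Y$.

The $k$ nodes of $\cN\cup\cJ'$ are independent and determine $C$. Hence, for $\cJ\subseteq\cJ'$,
\[
H(C|Y,C_\cJ)=\sum_{j\in\cJ'\setminus\cJ}H(C_j|X_j).
\]
For $\cJ=\emptyset$ the left-hand side does not depend on $\cJ'$. Since $|\cP|>k'\ge1$, all the terms $H(C_j|X_j)$, $j\in\cP$, are equal.
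\end{IEEEproof}

\begin{lemma}\label{lem:step}
Consider a history with residue $g$ and $k'\ge h$. Let $\cF$ be an $h$-subset of $[d+h]\setminus\cN$ that contains $\cG$, and let $Z_j=(f_{ij}(C_j))_{i\in\cF}$ be the messages of $j$ in this event. Then the average of $H(Z_j|X_j)$ over $j\in\cP\setminus\cF$ is at least $hg/\sigma$.
\end{lemma}
\begin{IEEEproof}
The helper set is $\cN\cup\cP'$, where $\cP'=\cP\setminus\cF$ has size $d-|\cN|=k'-h+\sigma$. Let $\cJ\subset\cP'$ have size $k'-h$. The variables $Y$, $C_\cJ$ and $Z_{\cP'\setminus\cJ}$ determine all the first-round messages of the event, and hence $C_\cF$. They therefore determine the $k$ nodes of $\cN\cup\cJ\cup\cF$, and thus $C$. By \eqref{eq:res},
\[
hg=H(C|Y,C_\cJ)\le\sum_{j\in\cP'\setminus\cJ}H(Z_j|X_j).
\]
The sum has $\sigma$ terms. Averaging over $\cJ$ proves the lemma.
\end{IEEEproof}

These lemmas allow us to extend a history. Suppose that $\cG=\emptyset$, $1\le m\le h$ and $k'>h$. Take $\cF$ as in Lemma~\ref{lem:step}, and $j\in\cP\setminus\cF$ with $H(Z_j|X_j)\ge hg/\sigma$. Order the $h$ components of $Z_j$ greedily, each time choosing one of largest entropy given $X_j$ and the previous components. The terms of the resulting chain rule are nonincreasing. So the first $m$ components, addressed to some set $\cE\subseteq\cF$, have entropy at least $mg/\sigma$ given $X_j$. They are functions of $C_j$. Appending $(\cE,\cF)$ therefore gives a history with residue at most $(1-m/\sigma)g$.

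We can now describe the eavesdropper. If $q=0$, take a history with one pair and $|\cE_1|=p$, or the empty history if $p=0$. Its residue is $l-p\beta=Gl$ by Lemma~\ref{lem:rigid}. Let the eavesdropper also read $e_1$ nodes of $\cP$. Then \eqref{eq:res} gives the claim.

If $q\ge1$, start from the empty history, whose residue is $l$. Extend it $q-1$ times with $m=h$, and then once with $m=p$ if $p>0$. Throughout, $|\cN|\le e_2-h$, so $k'>h$. We obtain a history with $|\cN|=e_2-h$ and
\[
g\le(1-h/\sigma)^{q-1}(1-p/\sigma)\,l .
\]
Finally, let the eavesdropper tap all $h$ nodes of an event $\cF$ as in Lemma~\ref{lem:step}, for a total of $e_2$ taps. The average of
\[
H(C_j|X_j,Z_j)=g-H(Z_j|X_j)
\]
over $j\in\cP\setminus\cF$ is at most $(1-h/\sigma)g\le Gl$. This set has $d+h-e_2\ge k-e_2$ elements. Let $\cJ$ consist of $k-e$ of them with the smallest values, and let the eavesdropper read $e_1$ others. It then knows $e$ nodes outside $\cJ$, so its uncertainty about $C$ is at most
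\[
\sum_{j\in\cJ}H(C_j|X_j,Z_j)\le(k-e)Gl .
\]
This completes the proof of Theorem~\ref{thm:ub}.

\section{Technical lemmas}\label{sec:tech}
From now on all codes and schemes are linear. Then $H(C|Y)$ is the dimension of the subcode on which $Y$ vanishes. The following form of coset coding \cite{OW84} reduces our task to bounding this dimension from below.

\begin{lemma}\label{lem:pre}
Let $B$ be an integer such that $H(C|Y)\ge B$ for every view $Y$. If there are at most $|F|$ possible choices of the eavesdropper, then there is a linear secret $U$ with $H(U)=B$.
\end{lemma}
\begin{IEEEproof}
Each view spans a space $V_Y$ of linear functionals on $\cC$, of dimension at most $kl-B$. Suppose that $u_1,\dots,u_t$, $t<B$, are linearly independent modulo every $V_Y$. The spaces $V_Y+\langle u_1,\dots,u_t\rangle$ are proper, and a vector space over $F$ is not a union of $|F|$ proper subspaces. Choose $u_{t+1}$ outside all of them. In the end $U=(u_1,\dots,u_B)$ is uniform and independent of every view.
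\end{IEEEproof}

The number of choices does not depend on $F$, and each of our constructions works over every sufficiently large field. So the hypothesis on $|F|$ can always be met.

Let $\lambda_{j,u}$, $j\in[n]$, $u\in\Z_s$, be $sn$ distinct elements of $F$. A \emph{row of type} $a\in\Z_s^n$ is a vector $c\in F^n$ with
\begin{equation}\label{eq:row}
\sum_{j=1}^n\lambda_{j,a_j}^t c_j=0,\qquad t=0,1,\dots,r-1 .
\end{equation}
The rows of one type form an $(n,k)$ MDS code. Assigning a type to each of the $l$ coordinates of a node therefore defines an $(n,k,l)$ MDS code, which we call a \emph{row code}.

A linear functional $\chi$ on $F^l$ has type $a$ if it is a combination of coordinates of type $a$. In that case $(\chi(C_1),\dots,\chi(C_n))$ is a row of type $a$. An \emph{$i$-line} is a list of $s$ functionals $\chi_0,\dots,\chi_{s-1}$ whose types agree outside position $i$ and take all $s$ values in position $i$. Its \emph{sum} is $\psi=\sum_u\chi_u$.

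\begin{lemma}[{\cite[Lemma 2]{YB19}}]\label{lem:line}
For an $i$-line, any $d$ of the $n+s-1$ values
\[
\chi_0(C_i),\ \dots,\ \chi_{s-1}(C_i),\qquad \psi(C_j),\ j\ne i,
\]
determine the others linearly.
\end{lemma}
\begin{IEEEproof}
Add the equations \eqref{eq:row} for the $s$ rows. The listed values satisfy $r$ Vandermonde parity checks with distinct evaluation points, so they lie in an MDS code of dimension $n+s-1-r=d$.
\end{IEEEproof}

Repair uses this lemma with the values $\psi(C_j)$, $j\in\cR$. For secrecy we use it with a different set of $d$ values.

\begin{lemma}\label{lem:leak}
Suppose that in a row code every first-round symbol sent by $j$ to $i$ equals $\psi(C_j)$ for the sum $\psi$ of some $i$-line, and every later message to $i$ is a linear function of $C_i$. Let $Y$ be a view, and let $K\subseteq F^l$ be the common kernel of the sums $\psi$ that occur in it. Then $H(C|Y)\ge(k-e)\dim K$.
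\end{lemma}
\begin{IEEEproof}
Let $\cN$ be a set of $e$ nodes that includes all those read or tapped, and let $\cJ$ be a set of $k-e$ other nodes. The codewords with $C_\cN=0$ and $C_j\in K$ for $j\in\cJ$ form a space of dimension $(k-e)\dim K$. Take such a codeword and an $i$-line that occurs in $Y$. Its $s$ values at $C_i$ are zero, and so is $\psi(C_j)$ for the $k-1$ nodes $j\in(\cN\setminus\{i\})\cup\cJ$. These are $d$ values, so $\psi(C_j)=0$ for all $j$ by Lemma~\ref{lem:line}. The rest of $Y$ is a linear function of $C_\cN$. Hence $Y=0$.
\end{IEEEproof}

\section{Stable codes and the case $e_2\le h$}\label{sec:stable}
If the download of a node is the same in every event, a tap reveals only $\beta$ symbols of each helper. To arrange this, we start from the layout of Ye's codes \cite{Ye20}, in which the download of a node depends on its position within $\cF$. We replace the position by a Vandermonde vector attached to the node. For $d=k$ this is the device used in \cite{HPX16}.

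\begin{definition}
Consider the row code with $\sigma=(s-1)+h$ coordinates of each type $a\in\Z_s^n$, so that $l=\sigma s^n$. Denote the symbols of type $a$ in node $j$ by $x^{1}_{j,a},\dots,x^{s-1}_{j,a}\in F$ and $y_{j,a}\in F^h$.
\end{definition}

Let $w_i=(1,\lambda_{i,0},\dots,\lambda_{i,0}^{h-1})$, and let $\mathbf 1_i$ be the $i$th unit vector of $\Z_s^n$. In every event, a failed node $i$ downloads from each helper $j$ the $s^n=\beta$ symbols
\begin{equation}\label{eq:stable}
\psi_{i,a}(C_j):=\langle w_i,y_{j,a}\rangle+\sum_{u=1}^{s-1}x^{u}_{j,a+u\mathbf 1_i},\qquad a\in\Z_s^n .
\end{equation}
For instance, if $h=2$ and $d=k+1$, then $y_{j,a}=(y',y'')$ and the symbol is $y'+\lambda_{i,0}y''+x^1_{j,a+\mathbf 1_i}$.

The $s$ summands in \eqref{eq:stable} form an $i$-line. By Lemma~\ref{lem:line}, node $i$ finds all its symbols $x^u_{i,a}$, the values $\langle w_i,y_{i,a}\rangle$, and the values $\psi_{i,a}(C_{i'})$ for $i'\in\cF\setminus\{i\}$. In the second round it sends the last $\beta$ values to $i'$. Node $i'$ subtracts its own $x$-symbols from them. It then knows $\langle w_i,y_{i',a}\rangle$ for all $i\in\cF$ and all $a$. Any $h$ of the vectors $w_i$ are independent, so it recovers $y_{i',a}$. We have obtained a stable two-round MSCR code.

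A persistent view involves at most $e_2\beta$ distinct sums. Lemma~\ref{lem:leak} gives
\[
H(C|Y)\ge(k-e)(1-e_2/\sigma)\,l ,
\]
which equals $(k-e)Gl$ when $e_2\le h$. Together with Lemma~\ref{lem:pre} and Theorem~\ref{thm:ub}, this proves Theorems~\ref{thm:one} and~\ref{thm:per} for $e_2\le h$. If $d=k$ and $e_2>h$, then $G=0$ and there is nothing more to prove. From now on we assume that $d>k$, that is, $s\ge2$.

\section{One-time eavesdropper and general $e_2$}\label{sec:one}
The code in this section is the code $\cC_{h,d}$ of \cite{YB19}. We recall it in the form needed to compute its leakage.

\subsection{Repairing a fixed set of $h$ nodes}
For an $h$-subset $\cF$, let $A_\cF$ be the set of vectors $\alpha\in\{0,\dots,s-1\}^n$ that vanish outside $\cF$ and have at most one entry equal to $s-1$. Its size is $\sigma(s-1)^{h-1}$. Suppose that we are given functionals $\chi_\alpha$ of type $a+\alpha$, $\alpha\in A_\cF$, for some fixed $a\in\Z_s^n$.

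For $i\in\cF$, fix the entries of $\alpha$ in $\cF\setminus\{i\}$ to values below $s-1$ and let $\alpha_i$ vary. This gives $(s-1)^{h-1}=|A_\cF|/\sigma$ different $i$-lines. Node $i$ downloads their sums. By Lemma~\ref{lem:line} it learns $\chi_\alpha(C_i)$ for all $\alpha$ on these lines, which include every $\alpha$ with no entry $s-1$. It also learns the sums for each other failed node $i'$, and sends them to $i'$.

In each of these sums, node $i'$ already knows all the terms except the one with $\alpha_i=s-1$, so it finds that term too. Thus every failed node recovers all its values $\chi_\alpha$, and every link carries $|A_\cF|/\sigma$ symbols.

\subsection{Repairing any $h$ nodes}
\begin{definition}
Consider the row code whose coordinates are indexed by the tuples $(\alpha^\cF)_\cF\in\prod_\cF A_\cF$, where $\cF$ runs over the $h$-subsets of $[n]$. The type of a coordinate is $\sum_\cF\alpha^\cF \bmod s$.
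\end{definition}

To repair $\cF$, fix all the components other than $\alpha^\cF$ in every possible way, and apply the above scheme to each resulting set of coordinates. This is a two-round MSCR scheme that satisfies the hypotheses of Lemma~\ref{lem:leak}.

Identify $F^l$ with $\bigotimes_\cF F^{A_\cF}$. The sums used in the repair of $\cF$ act only on the factor $F^{A_\cF}$, and they do not depend on $\cR$. Given a one-time view, let $m_\cF\le h$ be the number of distinct nodes tapped in events with failed set $\cF$, so that $\sum_\cF m_\cF\le e_2$. The corresponding sums have a common kernel $K_\cF\subseteq F^{A_\cF}$ of dimension at least $(1-m_\cF/\sigma)|A_\cF|$. Since $K=\bigotimes_\cF K_\cF$,
\begin{equation}\label{eq:prod}
\dim K\ge l\prod_\cF\Big(1-\frac{m_\cF}\sigma\Big).
\end{equation}
If $0<m\le m'<h$, then $(\sigma-m+1)(\sigma-m'-1)<(\sigma-m)(\sigma-m')$. So the product in \eqref{eq:prod} is smallest when $q$ of the numbers $m_\cF$ equal $h$, one equals $p$, and the rest vanish. Hence $\dim K\ge Gl$. Lemmas~\ref{lem:leak} and~\ref{lem:pre} now complete the proof of Theorem~\ref{thm:one}.

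\section{Persistent eavesdropper and general $e_2$}\label{sec:per}
\subsection{The idea of the construction}
The code of Section~\ref{sec:one} is of little use against a persistent eavesdropper, because every set $\cF$ that contains a tapped node exposes a new part of each helper. Put
\[
\kappa:=(1-h/\sigma)^{1/h}\in(0,1).
\]
We would like node $i$ to download, in all events, only from a fixed part of each helper of relative size about $1-\kappa$, with nearly independent parts for different $i$. Then $h$ nodes together use a fraction $1-\kappa^h=h/\sigma$, as they should, and $e_2$ nodes leave about $\kappa^{e_2}$ unseen.

The parts of different failed nodes overlap, so we must decide who downloads what. In the set $A_\cF$ at most one node takes the top value. We impose this rule on each of $L$ levels and on all $n$ nodes at once, and give each coordinate to the failed node at the highest level. As in Lemma~\ref{lem:line}, further symbols of that node travel as additional coordinates of an RS codeword.

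Carrying symbols of one part of the array in the parity checks of another is the principle of piggybacking \cite{RSR17}. The helpers will send stored symbols only, as in the optimal-access MSCR codes of \cite{ZZW20,ZXL26}. The main difficulty is to choose the numbers of symbols so that no parity check is wasted, whichever set $\cF$ fails.

\subsection{Choosing the multiplicities}
\begin{lemma}\label{lem:mult}
For every sufficiently large $L$ there are positive integers $\Delta_t(v)$, $0\le t\le n$, $0\le v<L-t$, with the following property. Put $Q_t(v)=\sum_{v'\ge v}\Delta_t(v')$ and $\mu_t=Q_t(0)$. Then
\begin{equation}\label{eq:bal}
v\Delta_t(v-1)+\Delta_{t-1}(v)=(s-1)\mu_t+hQ_t(v)
\end{equation}
for $1\le t\le n$ and $0\le v\le L-t$, where the first term is zero for $v=0$ and $Q_t(L-t)=0$. Moreover, the integers can be chosen so that $L^t\mu_t/\mu_0\to((1-\kappa)/\kappa)^t$ as $L\to\infty$.
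\end{lemma}
\begin{IEEEproof}
The equations are homogeneous, so it suffices to find positive rationals. Let $\delta=(1-\kappa)/L$, $x_v=\kappa+v\delta$ and $\rho(x)=(s-1)x^{-h-1}$. Since $\kappa^h=(s-1)/\sigma$,
\begin{equation}\label{eq:int}
\int_\kappa^1\rho=1,\qquad (s-1)+h\int_x^1\rho=x\rho(x).
\end{equation}
We claim that there is a rational solution with
\begin{equation}\label{eq:asy}
\Delta_t(v)=\delta^{t+1}\kappa^{n-t}\big(\rho(x_v)+o(1)\big)
\end{equation}
uniformly in $v$ as $L\to\infty$. For $t=n$ choose any rationals that satisfy \eqref{eq:asy}. For $t=n,n-1,\dots,1$, define $\Delta_{t-1}$ by \eqref{eq:bal}.

Suppose that \eqref{eq:asy} holds for $t$. Approximating Riemann sums by integrals, we get
\[
Q_t(v)=\delta^t\kappa^{n-t}\Big(\int_{x_v}^1\rho+o(1)\Big),\qquad \mu_t=\delta^t\kappa^{n-t}(1+o(1)).
\]
Also $v\Delta_t(v-1)=\delta^t\kappa^{n-t}((x_v-\kappa)\rho(x_v)+o(1))$. By \eqref{eq:bal} and \eqref{eq:int},
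\[
\Delta_{t-1}(v)=\delta^t\kappa^{n-t}\big(x_v\rho(x_v)-(x_v-\kappa)\rho(x_v)+o(1)\big),
\]
which is \eqref{eq:asy} for $t-1$. There are only $n$ steps, and $\rho\ge s-1\ge1$ on $[\kappa,1]$. So all the numbers are positive for large $L$. The last assertion follows from the estimate for $\mu_t$.
\end{IEEEproof}

\subsection{The code}
A \emph{cell} is a vector $\omega\in\{0,1,\dots,L\}^n$ whose nonzero entries are distinct. Node $j$ is \emph{raised} in $\omega$ if $\omega_j>0$. A level $y\in[L]$ is \emph{free} in $\omega$ if it is not an entry of $\omega$. The \emph{rank} of a level is the number of free levels below it. Let $\omega(j,y)$ denote $\omega$ with its $j$th entry replaced by $y$.

If $t$ nodes are raised in $\omega$, then every node stores $\mu(\omega):=\mu_t$ symbols in this cell. Thus $l=\sum_\omega\mu(\omega)$. For each node $j$ and each free level $y>\omega_j$, of rank $v$, mark $\Delta_t(v)$ of the symbols of $j$ in $\omega$. We call them \emph{guests} of the cell $\omega(j,y)$ and say that they are \emph{hosted at level $y$}. The sets marked for different $y$ are chosen disjoint, which is possible because $\sum_v\Delta_t(v)=\mu_t$. If $\omega_j=0$, then all the symbols of $j$ in $\omega$ are marked.

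\begin{definition}\label{def:per}
Let $|F|\ge nl$. The code is defined by the following condition for every cell $\omega$: the $n\mu(\omega)$ symbols stored in $\omega$, together with all the guests of $\omega$, form a codeword of an RS code with $r\mu(\omega)$ parity checks.
\end{definition}

Call $\sum_j\omega_j$ the \emph{height} of $\omega$. The guests of a cell are stored in cells of smaller height. Given arbitrary contents of $k$ nodes, go through the cells in order of increasing height. In each cell exactly $r\mu(\omega)$ symbols are unknown, and they have a unique solution. Hence Definition~\ref{def:per} gives an $(n,k,l)$ MDS code.

Let us count the guests. Let node $i$ be raised in $\omega$, let $v$ be the rank of $\omega_i$, and let $t$ nodes be raised in all. The guests of $\omega$ that belong to node $i$ come from two sources. Each of the $v$ cells $\omega(i,y)$, with $y<\omega_i$ free, has $t$ raised nodes, and the level $\omega_i$ has rank $v-1$ in it. The cell $\omega(i,0)$ has $t-1$ raised nodes, and the level $\omega_i$ has rank $v$ in it. The number of these guests is therefore the left-hand side of \eqref{eq:bal}.

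\subsection{The repair scheme}
Fix an event $(\cF,\cR)$. For a cell $\omega$ let $x(\omega)=\max_{j\in\cF}\omega_j$. For $i\in\cF$ let
\[
\Omega_i:=\{\omega:\ \omega_i=x(\omega)>0\}.
\]
These sets are disjoint. A symbol of a node $j\in\cF$ stored in $\omega$ is called \emph{early} if it is hosted at a level above $x(\omega)$, and \emph{late} otherwise. We record three consequences of the definitions.
\begin{enumerate}
\item[(a)] The early symbols of $j$ are exactly the guests belonging to $j$ in the cells of $\Omega_j$. If $x(\omega)=0$, then all the symbols of the failed nodes in $\omega$ are early.
\item[(b)] If $\omega\in\Omega_i$, then every guest of $\omega$ that belongs to a node $j\ne i$ is stored in a cell of $\Omega_i$ with the same $i$th entry and smaller height.
\item[(c)] If $\omega\in\Omega_i$, then every failed node has $Q(\omega):=Q_t(v)$ early symbols in $\omega$, where $t$ is the number of raised nodes and $v$ is the rank of $\omega_i$.
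\end{enumerate}
For $\omega\in\Omega_i$, call the guests of $\omega$ that belong to $i$, together with the late symbols stored in $\omega$, the \emph{targets} of $\omega$. By (c) and \eqref{eq:bal}, their number is
\begin{equation}\label{eq:targets}
(s-1)\mu(\omega)+hQ(\omega)+h\big(\mu(\omega)-Q(\omega)\big)=\sigma\mu(\omega).
\end{equation}
By (a), every symbol of every failed node is a target of exactly one cell.

In the first round, each $i\in\cF$ downloads from each helper all its symbols in the cells of $\Omega_i$. The scheme then proceeds in stages $x=L,L-1,\dots,1$. We maintain the invariant that, at the start of stage $x$, every failed node knows its early symbols hosted at levels above $x$.

In stage $x$, node $i$ treats the cells $\omega\in\Omega_i$ with $\omega_i=x$. The other failed nodes first send it their early symbols in these cells, which they know by the invariant. Node $i$ then goes through these cells in order of increasing height. When it reaches $\omega$, it knows the symbols of the helpers in $\omega$ and the early symbols in $\omega$. By (b), it also knows all the guests that belong to other nodes. The only unknowns in the RS codeword of $\omega$ are thus the targets and the symbols of the $n-d-h$ nodes outside $\cF\cup\cR$. Their number is
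\[
(\sigma+n-d-h)\mu(\omega)=r\mu(\omega),
\]
so node $i$ finds all of them. In particular, it now knows its early symbols hosted at level $x$, which preserves the invariant.

After the last stage, node $i$ sends each $j\in\cF\setminus\{i\}$ the late symbols of $j$ in the cells of $\Omega_i$. Every failed node then has all its symbols.

It remains to check the bandwidth. Call the set of all cells with given entries outside $\cF$ a \emph{block}. A symbol of a failed node and its host lie in the same block $\mathcal B$. Counting these symbols as targets and using \eqref{eq:targets}, we obtain
\begin{equation}\label{eq:block}
h\sum_{\omega\in\mathcal B}\mu(\omega)=\sigma\sum_{\omega\in\mathcal B:\ x(\omega)>0}\mu(\omega).
\end{equation}
Exchanging the $i$th and $j$th entries maps $\Omega_i$ onto $\Omega_j$ and preserves $\mu$ and $Q$. Summing \eqref{eq:block} over the blocks therefore gives $\sum_{\omega\in\Omega_i}\mu(\omega)=l/\sigma=\beta$, the required first-round download. The traffic from $i$ to another failed node $j$ is
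\[
\sum_{\omega\in\Omega_i}\big(\mu(\omega)-Q(\omega)\big)+\sum_{\omega\in\Omega_j}Q(\omega)=\sum_{\omega\in\Omega_i}\mu(\omega)=\beta .
\]
Hence the code is an MSCR code.

For $h=1$ there is no exchange, and for $h=2$ it can be done in one round. Indeed, let $z_1,z_2$ be the first-round downloads of the two failed nodes. The $\beta$ symbols that the first node receives from the second have the form $Mz_1+M'z_2$ for fixed matrices $M,M'$. The second node can send $M'z_2$ at once, and the first adds $Mz_1$ itself. The same applies in the other direction, and neither node learns more than before.

\subsection{Secrecy of the code}
For $\cE\subseteq[n]$ let $l_\cE$ be the sum of $\mu(\omega)$ over the cells in which no node of $\cE$ is raised.

\begin{lemma}\label{lem:sec}
Let $\cE$ be a set of $e_2$ nodes that contains all those tapped by a persistent eavesdropper. Then $H(C|Y)\ge(k-e)\,l_\cE$.
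\end{lemma}
\begin{IEEEproof}
Call a cell \emph{exposed} if some node of $\cE$ is raised in it. Let $\cN\supseteq\cE$ be a set of $e$ nodes that includes those read, and let $\cJ$ be a set of $k-e$ other nodes. In any event, a node $i\in\cE$ receives only its own symbols and symbols stored in cells where it is raised. So $Y$ is a linear function of $C_\cN$ and the exposed cells.

Consider the codewords in which $C_\cN=0$ and the nodes of $\cJ$ vanish on the exposed cells. They form a space of dimension $(k-e)l_\cE$. We show by induction on the height that such a codeword vanishes on every exposed cell $\omega$. The guests of $\omega$ that belong to $\cE$ are zero because $C_\cE=0$. The other guests are stored in exposed cells of smaller height, so they are zero too. Finally, the $k$ nodes of $\cN\cup\cJ$ vanish on $\omega$. The RS codeword of $\omega$ thus has weight at most $r\mu(\omega)$, and is zero. Hence $Y=0$ on this space.
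\end{IEEEproof}

By \eqref{eq:block}, the cell with $x(\omega)=0$ carries exactly the fraction $1-h/\sigma$ of the symbols of its block. Let $\cE'$ be disjoint from an $h$-set $\cF$. Summing over the blocks in which no node of $\cE'$ is raised gives $l_{\cE'\cup\cF}=(1-h/\sigma)\,l_{\cE'}$. If $e_2=qh$, it follows that
\[
l_\cE=(1-h/\sigma)^q\,l=Gl .
\]
By Lemmas~\ref{lem:sec} and~\ref{lem:pre}, the code attains the bound of Theorem~\ref{thm:ub}.

For arbitrary $e_2$, write $(L)_t=L(L-1)\cdots(L-t+1)$. Lemma~\ref{lem:mult} gives, as $L\to\infty$,
\[
\frac{l_\cE}{l}=\frac{\sum_t\binom{n-e_2}{t}(L)_t\,\mu_t}{\sum_t\binom nt(L)_t\,\mu_t}\ \longrightarrow\ \Big(1+\frac{1-\kappa}{\kappa}\Big)^{-e_2}=\kappa^{e_2}.
\]
This proves the lower bound in \eqref{eq:sand} and completes the proof of Theorem~\ref{thm:per}.

\end{document}
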